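\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{Pathwise Wasserstein bounds for jump-diffusion processes with Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the laws of a $d$-dimensional It\^o process with jumps $X$ and of a jump-diffusion $X^*$ in the $p$-Wasserstein distance for the uniform norm on paths, for every $p\geq1$. The bound involves the differences between the drift, diffusion and jump characteristics of $X$ and those of $X^*$ evaluated along $X$, with the exponents $1$, $1/2$ and $1/3$ when these differences are small, and one further term when $p>2$. These exponents were obtained by Breton and Privault for terminal values, with $d=p=1$ and three times differentiable coefficients. We require only Lipschitz coefficients, without ellipticity, and we show that the exponents are optimal. The proof is by coupling and does not use the Kolmogorov equation.
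\end{abstract}

\section{Introduction}

Wasserstein bounds in terms of local characteristics are known for the marginals of L\'evy processes \cite{MR} and for stochastic integrals with jumps \cite{BP1}. In \cite{BP}, Breton and Privault compared a real-valued It\^o process $X$, with characteristics $(u_t,\sigma_t^2,\nu_t)$, to a jump-diffusion $X^*$ with characteristics $(u^*,(\sigma^*)^2,\nu^*)(t,x)$. Their Theorem~3.3 reads
\begin{equation}\label{eq:BP}
d_{\rm W}(X_T,X^*_T)\leq C_K\max\big(\theta_u,\theta_\sigma^{1/2},\theta_\nu^{1/3}\big)
\quad\mbox{if}\quad \theta_u+\theta_\sigma+\theta_\nu\leq K .
\end{equation}
Here $\theta_u$, $\theta_\sigma$ and $\theta_\nu$ are the expected time integrals of $|u_t-u^*(t,X_t)|$, of $|\sigma_t^2-\sigma^*(t,X_t)^2|$, and of the Fortet-Mourier distance between $y^2\nu_t(dy)$ and $y^2\nu^*(t,X_t,dy)$. The proof differentiates the flow of $X^*$ three times. It therefore needs $\mathcal C^3$ coefficients with bounded derivatives, together with a domination condition on the jump intensity.

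More recently, Autran \cite{Au} studied centered L\'evy laws on $\R$ with jump variance at most one and a common Gaussian variance $v\leq1$. He showed that the worst error at Fortet-Mourier discrepancy $\delta\leq1$ is of order $\delta/(v+\delta^{2/3})$, and he also treated some smooth state-dependent models. These results concern the law at a single time. On path space, bounds in terms of transport distances between L\'evy measures are given in \cite{GHK}, see also \cite{Ko}, and rates of convergence in law towards a diffusion are studied in \cite{CM}.

\medskip

Fix $p\geq1$, $q:=\max(p,2)$ and $x_0\in\R^d$. We consider the $\R^d$-valued It\^o process
\begin{equation}\label{eq:X}
X_t=x_0+\int_0^tu_s\,ds+M_t,\quad
M_t=\int_0^t\sigma_s\,dB_s+\int_0^t\!\int_{\R^d}y\,\big(\mu(ds,dy)-\nu_s(dy)ds\big),
\end{equation}
and the solution of the equation
\begin{align}\label{eq:X*}
X^*_t={}&x_0+\int_0^tu^*(s,X^*_s)\,ds+\int_0^t\sigma^*(s,X^*_s)\,dB^*_s\\
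\nonumber&+\int_0^t\!\int_{\R^\ell}g^*(s,X^*_{s^-},z)\big(N^*(ds,dz)-\widehat\nu^*(s,dz)ds\big),
\end{align}
$t\in[0,T]$, where
\begin{itemize}
\item $B$ is a Brownian motion and $\mu$ is a jump measure with compensator $\nu_t(dy)dt$, in an arbitrary filtration $(\F_t)$ to which $u$ and $\sigma$ are progressively measurable;
\item $B^*$ is a Brownian motion and $N^*$ is an independent Poisson random measure with intensity $\widehat\nu^*(t,dz)dt$;
\item $u^*$, $\sigma^*$, $g^*$ are measurable, and Lipschitz in $x$ in the sense of Assumption $(L_p)$ in Section~\ref{sec:prelim}.
\end{itemize}
Let $a_t:=\sigma_t\sigma_t^\top$, $a^*:=\sigma^*(\sigma^*)^\top$, and let $\nu^*(t,x,\cdot)$ be the image of $\widehat\nu^*(t,\cdot)$ by $g^*(t,x,\cdot)$, with any mass at $0$ removed. Put $\widetilde\nu_t(dy):=yy^\top\nu_t(dy)$ and $\widetilde\nu^*(t,x,dy):=yy^\top\nu^*(t,x,dy)$. The two processes are compared through the random variables
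\begin{align*}
\Theta_u&:=\sup_{t\leq T}\Big|\int_0^t\big(u_s-u^*(s,X_s)\big)ds\Big|,
&\Theta_\sigma&:=\int_0^T|a_t-a^*(t,X_t)|\,dt,\\
\Theta_\nu&:=\int_0^Td_{\rm FM}\big(\widetilde\nu_t,\widetilde\nu^*(t,X_t,\cdot)\big)dt,
&\Theta_{\nu,p}&:=\int_0^T\kappa_p\big(\nu_t,\nu^*(t,X_t,\cdot)\big)dt,
\end{align*}
where the distances $d_{\rm FM}$ and $\kappa_p$ are defined in Section~\ref{sec:prelim}, and $\Theta_{\nu,p}$ is used only for $p>2$. Our object is
$$
\W_p(X,X^*):=\inf\Big\|\sup_{t\leq T}|X_t-X^*_t|\Big\|_p ,
$$
where $\|\cdot\|_p$ is the $L^p$ norm and the infimum runs over all couplings of the two laws.

\medskip

The main result, Theorem~\ref{thm:main}, is the bound
\begin{equation}\label{eq:main}
\W_p(X,X^*)\leq C\,\Big\|\Theta_u+\Theta_\sigma^{1/2}+\Theta_\nu^{1/3}+\Theta_\nu^{1/2}+\one_{\{p>2\}}\Theta_{\nu,p}^{1/p}\Big\|_p ,
\end{equation}
where $C$ depends only on $d$, $p$, $T$ and the Lipschitz constant. For $d=p=1$, Jensen's inequality gives
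\begin{equation}\label{eq:p1}
d_{\rm W}(X_T,X^*_T)\leq\W_1(X,X^*)\leq C\big(\theta_u+\theta_\sigma^{1/2}+\theta_\nu^{1/3}+\theta_\nu^{1/2}\big),
\end{equation}
which contains \eqref{eq:BP} because $\theta_\nu^{1/2}\leq K^{1/6}\theta_\nu^{1/3}$. Thus the rates of \cite{BP} hold for the whole path and in every dimension, without the smoothness and domination conditions. Proposition~\ref{prop:sharp} shows that every term of \eqref{eq:main} is needed, that the exponents cannot be raised even for a fixed $X^*$, and that on path space ellipticity does not improve the exponent $1/3$. We do not optimize the dependence of $C$ on $d$ and $p$.

\medskip

The bound \eqref{eq:main} is out of reach of couplings that keep both martingale parts martingales in a common filtration, such as synchronous or Markovian couplings. Indeed, let $X$ and $X^*$ be compensated Poisson processes of intensity $\varepsilon^{-2}$ on $[0,1]$, with jumps $-\varepsilon$ and $+\varepsilon$ respectively. Then $\Theta_\nu\leq2\varepsilon$, whereas any such coupling has $[X,X^*]\leq0$, hence $\E|X_1-X_1^*|^2\geq2$.

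Our argument works on a time grid, along which we carry a bounded auxiliary variable that stays independent of the past of $X$. Adding it smooths the laws of the increments of both processes. The smoothed laws can be coupled at a cost that involves only smooth test functions, hence only the generators. The auxiliary variables then telescope, so that $X$ solves the Euler scheme of \eqref{eq:X*} up to a uniformly small additive error, and Lipschitz continuity is enough to conclude.

Smoothing before applying Lindeberg's method is classical. To our knowledge its use for the coupling of partial sums goes back to Sakhanenko \cite{Sa}, and we claim no novelty for that idea. Keeping the conditional law of one process fixed given the past of another is the principle of intertwining couplings \cite{RP,DF}. To reach \eqref{eq:main} we also let the amount of smoothing grow with the accumulated discrepancy, and we resample a part of the auxiliary variable at each step in order to control moments of order $p>1$.

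\medskip

Section~\ref{sec:prelim} contains the assumptions and notation. The coupling, the bound \eqref{eq:main} and its optimality are established in Section~\ref{sec:bounds}. Section~\ref{sec:appl} gives higher-order rates under moment matching, with examples. Auxiliary estimates are proved in the Appendix.

\section{Preliminaries and notations}\label{sec:prelim}

\subsubsection*{Jump-diffusion processes}
Vectors, matrices and tensors carry their Euclidean norms. For a positive semidefinite matrix $a$ and a measure $\nu$ on $\R^d\setminus\{0\}$, let
$$
\lambda[a,\nu]:=\tr a+\int(|y|^2+|y|^q)\,\nu(dy),
$$
and write $\lambda_t:=\lambda[a_t,\nu_t]$ and $\lambda^*(t,x):=\lambda[a^*(t,x),\nu^*(t,x,\cdot)]$. The filtration satisfies the usual conditions. Our only hypothesis on $X$ is that $\int_0^T(|u_t|+\lambda_t)dt<\infty$ almost surely. For $X^*$ we use the following one.

\medskip\noindent
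{\bf Assumption $(L_p)$:} {\em We have $\int_0^T(|u^*(t,0)|+\lambda^*(t,0))dt<\infty$, and there is $L\geq0$ such that for all $t,x,x'$ and $j\in\{2,q\}$,
\begin{multline*}
|u^*(t,x)-u^*(t,x')|+|\sigma^*(t,x)-\sigma^*(t,x')|\\
+\Big(\int|g^*(t,x,z)-g^*(t,x',z)|^j\,\widehat\nu^*(t,dz)\Big)^{1/j}\leq L|x-x'| .
\end{multline*}}

\noindent
For $p\leq2$ this is the usual condition for strong existence and uniqueness in \eqref{eq:X*}. The Lipschitz bound follows, for every $p$, from the hypotheses of \cite{BP}, which include $|\partial_xg^*(t,x,z)|\leq C\theta(z)$ with $\theta\in\bigcap_{j\geq2}L^j(\eta)$ for a measure $\eta\geq\widehat\nu^*(t,\cdot)$.

\subsubsection*{Generators and test functions}
Set
$$
\A[a,\nu]f:=\frac12\tr\big(a\nabla^2f(0)\big)+\int\big(f(y)-f(0)-y\cdot\nabla f(0)\big)\nu(dy),
$$
and write $\A_t:=\A[a_t,\nu_t]$ and $\A^*_{t,x}:=\A[a^*(t,x),\nu^*(t,x,\cdot)]$. Fix an integer $m\geq3$. For $r>0$, let $\T_r$ be the set of $f\in\mathcal C^m(\R^d)$ such that $f(0)=0$ and
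$$
|\nabla^jf(y)|\leq r^{1-j}(1+|y|/r)^{p-1},\qquad y\in\R^d,\quad j=1,\dots,m .
$$
Note that $\T_r=\{rf(\cdot/r):f\in\T_1\}$. The discrepancy at scale $r$ is
$$
\Delta_t(r):=\sup_{f\in\T_r}\big|\A_tf-\A^*_{t,X_t}f\big| .
$$
Comparing the bounds that define $\T_r$ and $\T_{r'}$, we get
\begin{equation}\label{eq:scales}
\Delta_t(r)\leq(r'/r)^{m+p}\Delta_t(r'),\qquad 0<r\leq r' .
\end{equation}
By dominated convergence, all suprema over $\T_r$ below can be restricted to the rescalings of one countable subset of $\T_1$, dense for the locally uniform convergence of $(f,\nabla f,\nabla^2f)$. This settles measurability and the handling of null sets. A similar remark applies to the next two distances.

\subsubsection*{Distances between measures}
For finite matrix-valued measures $\pi,\pi'$ on $\R^d$, the Fortet-Mourier distance is
$$
d_{\rm FM}(\pi,\pi'):=\sup\Big\{\Big|\int\langle h,d(\pi-\pi')\rangle\Big|:\ h:\R^d\to\R^{d\times d},\ \|h\|_\infty+\|h\|_L\leq1\Big\},
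$$
where $\|h\|_L$ is the Lipschitz constant. For $d=1$ this is the distance used in \cite{BP}. For $p>2$ and measures $\nu,\nu'$ that integrate $|y|^p$, we put
$$
\kappa_p(\nu,\nu'):=\sup\Big\{\Big|\int G\,d(\nu-\nu')\Big|:\ G\in\mathcal C^1(\R^d),\ G(0)=0,\ |\nabla G(y)|\leq|y|^{p-1}\Big\}.
$$
The $1$-Wasserstein distance between the laws of two random vectors is denoted by $d_{\rm W}$.

\subsubsection*{Martingale inequalities}
We use the following inequalities of Burkholder, Davis, Gundy and Rosenthal, see \cite{Bu}, with constants depending only on $p$ and $d$. Let $(\G_k)$ be a filtration. For any random variables $\alpha_k\geq0$,
\begin{equation}\label{eq:B1}
\Big\|\sum_k\E[\alpha_k\mid\G_k]\Big\|_p\leq C\Big\|\sum_k\alpha_k\Big\|_p .
\end{equation}
If moreover $\alpha_k$ is $\G_{k+1}$-measurable, then
\begin{equation}\label{eq:B2}
\E\Big(\sum_k\alpha_k\Big)^p\leq C\,\E\Big(\sum_k\E[\alpha_k\mid\G_k]\Big)^p+C\sum_k\E\,\alpha_k^p .
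\end{equation}
If $Z_k$ is $\G_{k+1}$-measurable and $\E[Z_k\mid\G_k]=0$, then
\begin{equation}\label{eq:B3}
\E\max_k\Big|\sum_{j<k}Z_j\Big|^p\leq C\,\E\Big(\sum_k\E[|Z_k|^2\mid\G_k]\Big)^{p/2}+C\one_{\{p>2\}}\sum_k\E|Z_k|^p .
\end{equation}
Finally, any $M$ of the form \eqref{eq:X} satisfies Kunita's inequality \cite{Ku}:
\begin{equation}\label{eq:Ku}
\E\sup_{t\leq T}|M_t|^q\leq C\,\E\Big(\int_0^T\!\Big(\tr a_t+\int|y|^2\nu_t(dy)\Big)dt\Big)^{q/2}+C\,\E\int_0^T\!\!\int|y|^q\nu_t(dy)dt .
\end{equation}

\section{Pathwise Wasserstein bounds for stochastic integral processes}\label{sec:bounds}

We start in discrete time. Let $H_0,\dots,H_n$ be random elements of standard Borel spaces such that $H_k$ is a Borel function of $H_{k+1}$; they represent the successive histories of a process. For $0\leq k<n$, suppose that we are given
\begin{itemize}
\item an $\R^d$-valued increment $\xi_k\in L^p$, which is a function of $H_{k+1}$;
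\item a scale $r_k$, which is a function of $H_k$, with $0<r_0\leq\dots\leq r_{n-1}$;
\item a noise $w_k$ in a standard Borel space, and an $\R^d$-valued Borel map $\eta_k$ such that $\eta_k(\omega,w_k)\in L^p$ for every value $\omega$ of $H_k$.
\end{itemize}
Define the following function of $H_k$:
$$
D_k:=\sup_{f\in\T_{r_k}}\Big|\E[f(\xi_k)\mid H_k]-\E[f(\eta_k(\omega,w_k))]_{|\omega=H_k}\Big| .
$$

\begin{prop}[Coupling]\label{prop:coupling}
One can realize $(H_k)$ and $(w_k)$, with their given laws for $(H_k)_{k\leq n}$ and for each $w_k$, on a space with a filtration $(\G_k)$ such that $H_k,w_0,\dots,w_{k-1}$ are $\G_k$-measurable, $w_k$ is independent of $\G_k$, and
$$
\Big\|\max_{k\leq n}\Big|\sum_{j<k}\big(\xi_j-\eta_j(H_j,w_j)\big)\Big|\Big\|_p\leq C\Big\|r_{n-1}+\sum_{k<n}D_k\Big\|_p ,
$$
where $C$ depends only on $d$, $p$ and $m$.
\end{prop}

\begin{proof}
Let $N:=\lfloor2pm\rfloor+1$. Denote by $\rho'$, $\rho''$ and $\rho=\rho'*\rho''$ the densities of the sums of respectively $m$, $N-m$ and $N$ independent uniform variables on $[0,1]^d$.

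\smallskip\noindent
{\em Step 1: one increment.} Fix $k$. Let $P_\omega$ be the conditional law of $\xi_k/r_k$ given $H_k=\omega$, and let $Q_\omega$ be the law of $\eta_k(\omega,w_k)/r_k(\omega)$. Choose a coupling $\pi_\omega$ of $\rho'*Q_\omega$ and $\rho'*P_\omega$ that is optimal for the cost $|x-y|+|x-y|^p$. Since the cost is continuous and nonnegative, this can be done measurably in $\omega$ \cite[Corollary~5.22]{Vi}. By Lemma~\ref{lem:transport} and scaling, the optimal cost is at most $CD_k/r_k$. Consider the laws of
\begin{enumerate}[(i)]
\item $(H_k,\zeta',w_k,V)$, where $H_k$, $\zeta'\sim\rho'$ and $w_k$ are independent and $V=\zeta'+\eta_k(H_k,w_k)/r_k$;
\item $(H_k,V,V')$, where $(V,V')$ has conditional law $\pi_{H_k}$ given $H_k$;
\item $(H_{k+1},\widehat\zeta',V')$, where $\widehat\zeta'\sim\rho'$ is independent of $H_{k+1}$ and $V'=\widehat\zeta'+\xi_k/r_k$.
\end{enumerate}
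The laws (i) and (ii) agree on $(H_k,V)$, and the laws (ii) and (iii) agree on $(H_k,V')$. By the gluing lemma all three are realized on one space. Add $\zeta''\sim\rho''$ independent of all these variables, and set
$$
\zeta_k:=\zeta'+\zeta'',\qquad\zeta_{k+1}:=\widehat\zeta'+\zeta'',\qquad R_k:=r_k(V'-V).
$$
Then $\zeta_k$ and $\zeta_{k+1}$ have density $\rho$, the variables $H_k,\zeta_k,w_k$ are independent, and $\zeta_{k+1}$ is independent of $H_{k+1}$. Moreover,
\begin{gather}
\label{eq:step}
\xi_k-\eta_k(H_k,w_k)=r_k(\zeta_k-\zeta_{k+1})+R_k,\\
\label{eq:cost}
\E\big[|R_k|+r_k^{1-p}|R_k|^p\,\big|\,H_k\big]\leq CD_k .
\end{gather}

We also need a bound conditional on $\zeta_k$. Since $\zeta''$ is independent of the rest, we can write $\E[|R_k|\mid H_k,\zeta',\zeta'']=\beta(H_k,\zeta')$. Given $H_k$ and $\zeta_k=z$, the variable $\zeta'$ has density $\rho'(z')\rho''(z-z')/\rho(z)$. By Lemma~\ref{lem:spline} this is at most $\Gamma(z)\rho'(z')$, where $\Gamma\in L^{2p}(\rho)$. Hence
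\begin{equation}\label{eq:cond}
\E\big[|R_k|\,\big|\,H_k,\zeta_k\big]\leq\Gamma(\zeta_k)\,\E\big[|R_k|\,\big|\,H_k\big]\leq C\,\Gamma(\zeta_k)D_k .
\end{equation}

\smallskip\noindent
{\em Step 2: iteration.} Start from independent $H_0$ and $\zeta_0\sim\rho$. Suppose that the variables generating $\G_k:=\sigma(H_k,\zeta_0,\dots,\zeta_k,w_0,\dots,w_{k-1})$ have been constructed. Draw $w_k$ independently of $\G_k$. Then, using fresh randomness, draw $(H_{k+1},\zeta_{k+1})$ from its conditional law given $(H_k,\zeta_k,w_k)$ in Step~1. By induction, $(H_k,\zeta_k,w_k,H_{k+1},\zeta_{k+1})$ has the same law as in Step~1 for every $k$. Define $R_k$ by \eqref{eq:step}. It is $\G_{k+1}$-measurable, and its conditional law given $\G_k$ depends only on $(H_k,\zeta_k)$. Therefore \eqref{eq:cost} holds, and \eqref{eq:cond} holds with conditioning on $\G_k$.

\smallskip\noindent
{\em Step 3: summation.} Since $(r_k)$ is nondecreasing and $|\zeta_k|\leq N\sqrt d$, we have
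$$
\Big|\sum_{j<k}r_j(\zeta_j-\zeta_{j+1})\Big|
=\Big|r_0\zeta_0+\sum_{1\leq j<k}(r_j-r_{j-1})\zeta_j-r_{k-1}\zeta_k\Big|\leq2N\sqrt d\,r_{n-1}.
$$
It remains to bound $\sum_k|R_k|$. Let $S_k:=D_0+\dots+D_k$ and $S:=S_{n-1}$, and assume $S\in L^p$. By \eqref{eq:B2}, \eqref{eq:cost} and \eqref{eq:cond},
\begin{equation}\label{eq:sumR}
\E\Big(\sum_k|R_k|\Big)^p\leq C\,\E\Big(\sum_k\Gamma(\zeta_k)D_k\Big)^p+C\,\E\big[r_{n-1}^{p-1}S\big],
\end{equation}
and the last expectation is at most $\E(r_{n-1}+S)^p$. Put $\gamma:=(p-1)/(2p-1)<1/2$ and $U:=\sum_k\Gamma(\zeta_k)^{2p}D_kS_k^{p-1}$, omitting the indices for which $D_k=0$. We have $\sum_kD_kS_k^{-\gamma}\leq\int_0^Sx^{-\gamma}dx\leq2S^{1-\gamma}$, so H\"older's inequality gives
$$
\Big(\sum_k\Gamma(\zeta_k)D_k\Big)^p\leq U^{1/2}\Big(\sum_kD_kS_k^{-\gamma}\Big)^{(2p-1)/2}\leq C\,U^{1/2}S^{p/2}.
$$
As $\zeta_k$ is independent of $H_k$, we have $\E U=C\,\E\sum_kD_kS_k^{p-1}\leq C\,\E S^p$. By the Cauchy-Schwarz inequality, the first term on the right of \eqref{eq:sumR} is at most $C\,\E S^p$. Summing \eqref{eq:step} completes the proof.
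\end{proof}

We now pass to continuous time.

\begin{theorem}[Generator bound]\label{thm:gen}
Assume $(L_p)$. There is a constant $C$, depending only on $d,p,m,L,T$, such that for every continuous, adapted, nondecreasing process $(r_t)$ starting from a positive constant,
\begin{equation}\label{eq:gen}
\W_p(X,X^*)\leq C\Big\|\Theta_u+r_T+\int_0^T\Delta_t(r_t)\,dt\Big\|_p .
\end{equation}
In particular, suppose that $dt\otimes d\pp$-almost everywhere we have $\Delta_t(r)\leq\sum_i\gamma_i(t)r^{1-s_i}$ for all $r>0$, with finitely many exponents $s_i\geq1$ and progressively measurable $\gamma_i\geq0$. Then
\begin{equation}\label{eq:powers}
\W_p(X,X^*)\leq2C\Big\|\Theta_u+\sum_is_i\Big(\int_0^T\gamma_i(t)\,dt\Big)^{1/s_i}\Big\|_p .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Xi$ be the norm in \eqref{eq:gen}, which we may assume finite. For an integer $J>|x_0|$, let
$$
\tau:=\inf\Big\{t\in[0,T]:|X_t|+|M_t|+\int_0^t\lambda_s\,ds\geq J\Big\},\qquad\inf\emptyset:=\infty .
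$$
Then $\pp(\tau=\infty)\to1$ as $J\to\infty$, and $\sup_t|M_{t\wedge\tau}|\in L^q$ by \eqref{eq:Ku}. In Steps 1 and 2 the integer $J$ is fixed, and $C'$ denotes constants that may depend on $J$ and $r_0$, but not on the time grid. The function $\bar\lambda(t):=1+\lambda^*(t,0)$ is integrable, and $(L_p)$ gives $\lambda^*(t,x)\leq C'\bar\lambda(t)$ for $|x|\leq J$.

Let $n$ be a power of $2$, $t_k:=kT/n$, and $[t]:=t_k$ for $t\in[t_k,t_{k+1})$. Let $w_k$ consist of the increments of $(B^*,N^*)$ on $(t_k,t_{k+1}]$. For $t\in[t_k,t_{k+1}]$ set
$$
\eta^*_{k,t}(x):=\int_{t_k}^t\sigma^*(s,x)\,dB^*_s+\int_{t_k}^t\!\int g^*(s,x,z)\big(N^*(ds,dz)-\widehat\nu^*(s,dz)ds\big).
$$
Let $\eta^*_k(x,w_k)$ be a jointly measurable version of $\eta^*_{k,t_{k+1}}(x)$, which exists by $L^2$-continuity in $x$, and put $b_k(x):=\int_{t_k}^{t_{k+1}}u^*(s,x)ds$. With $I_k:=\one_{\{t_k<\tau\}}$ and $\bar X_k:=X_{t_k\wedge\tau}$, we will apply Proposition~\ref{prop:coupling} to the scales $r_{t_k}$ and to
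\begin{gather*}
H_k:=(\bar X_j,M_{t_j\wedge\tau},r_{t_j},I_j)_{j\leq k},\\
\xi_k:=M_{t_{k+1}\wedge\tau}-M_{t_k\wedge\tau},\qquad\eta_k(H_k,w_k):=I_k\,\eta^*_k(\bar X_k,w_k).
\end{gather*}

\noindent
{\em Step 1: estimate of $D_k$.} Take $f=r_{t_k}f_0(\cdot/r_{t_k})$ with $f_0\in\T_1$. Since $r_{t_k}\geq r_0$, we have $\|f\|_*\leq C'$ in the notation of Lemma~\ref{lem:generators}. It\^o's formula gives
\begin{align*}
\E[f(\xi_k)\mid\F_{t_k}]&=\E\Big[\int_{t_k}^{t_{k+1}}\one_{\{t<\tau\}}\A_t\big(f(M_t-M_{t_k}+\cdot)\big)dt\,\Big|\,\F_{t_k}\Big],\\
\E f(\eta^*_k(x,w_k))&=\int_{t_k}^{t_{k+1}}\E\,\A^*_{t,x}\big(f(\eta^*_{k,t}(x)+\cdot)\big)dt,\qquad|x|\leq J,
\end{align*}
where $f$ is held fixed in the second line. The local martingales involved are true martingales. Indeed, $|f(y)|\leq C'(1+|y|)^p$, the suprema of both processes are in $L^q$, and by Lemma~\ref{lem:generators} the two integrands are bounded by $C'\lambda_t\one_{\{t<\tau\}}$ and $C'\bar\lambda(t)(1+|\eta^*_{k,t}(x)|)^p$.

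By \eqref{eq:Ku} and the integrability of $\bar\lambda$,
$$
o_n:=\sup_{k,\,t,\,|x|\leq J}\E\big[|\eta^*_{k,t}(x)|(1+|\eta^*_{k,t}(x)|)^{p-1}\big]\longrightarrow0\qquad(n\to\infty).
$$
We remove the two translations by \eqref{eq:A2}, noting that $|M_t-M_{t_k}|\leq2J$ for $t<\tau$. We then take $x=X_{t_k}$ on $\{t_k<\tau\}$. For $t<\tau$ we replace $\A^*_{t,X_{t_k}}$ by $\A^*_{t,X_t}$ using \eqref{eq:A3}, and for $t\geq\tau$ we use \eqref{eq:A1}. After conditioning on $H_k$, which is $\F_{t_k}$-measurable, this yields
\begin{equation}\label{eq:Dk}
D_k\leq\E\Big[\int_{t_k}^{t_{k+1}}\big(\one_{\{t<\tau\}}\Delta_t(r_{[t]})+C'\varepsilon_n(t)\big)dt\,\Big|\,H_k\Big],
\end{equation}
where
$$
\varepsilon_n(t):=\one_{\{t<\tau\}}\big(\lambda_t|M_t-M_{[t]}|+\bar\lambda(t)|X_t-X_{[t]}|\big)+\bar\lambda(t)\big(o_n+\one_{\{[t]<\tau\leq t\}}\big).
$$
The integral $\int_0^T\varepsilon_n(t)dt$ is bounded by a constant independent of $n$. It tends to $0$ almost surely, since the paths of $X$ and $M$ are continuous at almost every $t$. By \eqref{eq:A1}, the integral $\int_0^{T\wedge\tau}\Delta_t(r_{[t]})dt$ is also bounded by a constant independent of $n$. By \eqref{eq:scales} and the uniform continuity of $r$, its upper limit is at most $\int_0^T\Delta_t(r_t)dt$. Hence \eqref{eq:Dk}, \eqref{eq:B1} and the reverse Fatou lemma show that
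\begin{equation}\label{eq:sumD}
\limsup_{n\to\infty}\Big\|\sum_{k<n}D_k\Big\|_p\leq C\,\Xi .
\end{equation}

\noindent
{\em Step 2: comparison with the Euler scheme.} The variable
$$
A'_k:=\bar X_k-x_0-M_{t_k\wedge\tau}-\sum_{j<k}I_jb_j(\bar X_j)
$$
is a function of $H_k$. On the original space it equals $\int_0^{t_k\wedge\tau}u_t\,dt-\int_0^{t_k}\one_{\{[t]<\tau\}}u^*(t,X_{[t]})dt$, so that
$$
\max_k|A'_k|\leq\Theta_u+\int_0^T\Big(\one_{\{t<\tau\}}L|X_t-X_{[t]}|+\one_{\{[t]<\tau\leq t\}}\big(|u^*(t,0)|+LJ\big)\Big)dt .
$$
The last integral tends to $0$ boundedly. On the space given by Proposition~\ref{prop:coupling}, put $A_k:=A'_k+\sum_{j<k}(\xi_j-\eta_j(H_j,w_j))$. Then
$$
\bar X_k=x_0+\sum_{j<k}I_j\big(b_j(\bar X_j)+\eta^*_j(\bar X_j,w_j)\big)+A_k,
$$
and \eqref{eq:sumD} gives $\limsup_n\|\max_k|A_k|\|_p\leq C\,\Xi$. On the same space, define
$$
\bar Y_k:=x_0+\sum_{j<k}I_j\big(b_j(\bar Y_j)+\eta^*_j(\bar Y_j,w_j)\big).
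$$
We have $\bar X_k-\bar Y_k=A_k+\sum_{j<k}(\beta_j+Z_j)$, where
$$
\beta_j:=I_j\big(b_j(\bar X_j)-b_j(\bar Y_j)\big),\qquad Z_j:=I_j\big(\eta^*_j(\bar X_j,w_j)-\eta^*_j(\bar Y_j,w_j)\big).
$$
Since $w_j$ is independent of $\G_j$, Assumption $(L_p)$ and \eqref{eq:Ku} show that the hypotheses of Lemma~\ref{lem:stability} hold, with a constant depending only on $d,p,L,T$. Consequently,
\begin{equation}\label{eq:grid}
\limsup_{n\to\infty}\Big\|\max_k|\bar X_k-\bar Y_k|\Big\|_p\leq C\,\Xi,
\end{equation}
where $C$ does not depend on $J$ or $r_0$.

\smallskip\noindent
{\em Step 3: passage to the limit.} On the event $\{I_n=1\}$, which has probability $\pp(\tau=\infty)$, the sequence $\bar Y$ coincides with the scheme
$$
Y_{k+1}=Y_k+b_k(Y_k)+\eta^*_k(Y_k,w_k),\qquad Y_0=x_0,
$$
driven by the independent noises $w_k$. When these noises are read off $(B^*,N^*)$, Gronwall's lemma gives the standard estimate
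$$
\max_k\E|Y_k-X^*_{t_k}|^2\leq C\int_0^T\E|X^*_t-X^*_{[t]}|^2dt\longrightarrow0 .
$$
For each $J$, choose $n\geq J$ such that the norm in \eqref{eq:grid} is at most $C\,\Xi+1/J$. Extend $\bar X$ and $\bar Y$ as step functions to the set $\mathbb D$ of dyadic multiples of $T$ in $[0,T]$. As $J\to\infty$, their laws on the product space $(\R^d)^{\mathbb D}$ converge weakly to those of $X$ and $X^*$ restricted to $\mathbb D$. The joint laws are therefore tight, and any limit point is a coupling of these restrictions. The function $(x,y)\mapsto\sup_{t\in\mathbb D}|x_t-y_t|^p$ is lower semicontinuous, so its integral under the limit is at most $(C\,\Xi)^p$. A c\`adl\`ag path is determined by its values on $\mathbb D\ni T$, and so is its supremum. This proves \eqref{eq:gen}.

\smallskip
For \eqref{eq:powers}, we may assume that $\Lambda_i(t):=\int_0^t\gamma_i(s)ds$ is finite. Take $r_t:=\varepsilon+\sum_i\Lambda_i(t)^{1/s_i}$. Then
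$$
\int_0^T\gamma_i(t)\,r_t^{1-s_i}dt\leq\int_0^{\Lambda_i(T)}x^{1/s_i-1}dx=s_i\Lambda_i(T)^{1/s_i},
$$
and we let $\varepsilon\to0$ in \eqref{eq:gen}.
\end{proof}

To obtain the main result, we estimate $\Delta_t(r)$ by Fortet-Mourier distances.

\begin{theorem}[Pathwise Wasserstein bound]\label{thm:main}
Let $d\geq1$ and $p\geq1$, and let $X$ and $X^*$ be given by \eqref{eq:X} and \eqref{eq:X*}. Under $(L_p)$ we have
$$
\W_p(X,X^*)\leq C\,\Big\|\Theta_u+\Theta_\sigma^{1/2}+\Theta_\nu^{1/3}+\Theta_\nu^{1/2}+\one_{\{p>2\}}\Theta_{\nu,p}^{1/p}\Big\|_p ,
$$
where $C$ depends only on $d,p,L,T$. The bound remains true if $\Theta_\sigma$ is replaced by $0$ and $\Theta_\nu$ by
$$
\int_0^Td_{\rm FM}\big(a_t\delta_0+\widetilde\nu_t,\ a^*(t,X_t)\delta_0+\widetilde\nu^*(t,X_t,\cdot)\big)dt .
$$
\end{theorem}

\begin{proof}
Take $m=3$ and $f\in\T_r$, and let $F(y):=f(y)-y\cdot\nabla f(0)$. We claim that
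\begin{equation}\label{eq:split}
F(y)=\langle h(y),yy^\top\rangle+G(y),\quad h(0)=\tfrac12\nabla^2f(0),\quad\|h\|_\infty\leq\frac Cr,\quad\|h\|_L\leq\frac C{r^2},
\end{equation}
where $G=0$ if $p\leq2$, while $G(0)=0$ and $|\nabla G(y)|\leq Cr^{1-p}|y|^{p-1}$ if $p>2$.

By scaling it suffices to treat $r=1$. Let $\chi$ be a smooth function equal to $1$ on $\{|y|\leq1\}$ and to $0$ on $\{|y|\geq2\}$, and put
$$
h_1(y):=\chi(y)\int_0^1(1-s)\nabla^2f(sy)\,ds,\qquad G_1:=(1-\chi)F .
$$
Taylor's formula gives $F=\langle h_1,yy^\top\rangle+G_1$, with $\|h_1\|_\infty+\|h_1\|_L\leq C$. The function $G_1$ vanishes on the unit ball and satisfies $|G_1(y)|\leq C|y|^p$ and $|\nabla G_1(y)|\leq C|y|^{p-1}$. For $p>2$ we take $h=h_1$ and $G=G_1$. For $p\leq2$ we take $h=h_1+G_1(y)yy^\top/|y|^4$. The added term and its gradient are bounded by $C|y|^{p-2}$ and $C|y|^{p-3}$ for $|y|\geq1$, so \eqref{eq:split} holds.

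It follows from \eqref{eq:split} that
$$
\A[a,\nu]f=\int\big\langle h,\,d(a\delta_0+yy^\top\nu)\big\rangle+\int G\,d\nu .
$$
Therefore
\begin{align*}
\Delta_t(r)\leq{}&\frac Cr|a_t-a^*(t,X_t)|+C\Big(\frac1r+\frac1{r^2}\Big)d_{\rm FM}\big(\widetilde\nu_t,\widetilde\nu^*(t,X_t,\cdot)\big)\\
&+\one_{\{p>2\}}\frac C{r^{p-1}}\,\kappa_p\big(\nu_t,\nu^*(t,X_t,\cdot)\big),
\end{align*}
and we conclude by \eqref{eq:powers} with the exponents $2$, $3$ and $p$. For the last assertion, keep $a\delta_0+yy^\top\nu$ as a single measure in this estimate.
\end{proof}

We turn to lower bounds. The sharpness of the exponent $1/3$ in a) below is close to the case $v=0$ of Autran's result \cite{Au}. In all four statements $X^*$ is a L\'evy process, so that $L=0$.

\begin{prop}[Optimality]\label{prop:sharp}
Let $d=T=1$ and $x_0=0$. There is a universal constant $c>0$ for which the following hold.
\begin{enumerate}[a)]
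\item For all $\alpha,\beta,\gamma\geq0$ there are L\'evy processes $X,X^*$ with $\Theta_u\leq\alpha$, $\Theta_\sigma\leq\beta$, $\Theta_\nu\leq\gamma$ and
$$
d_{\rm W}(X_1,X_1^*)\geq c\,(\alpha+\beta^{1/2}+\gamma^{1/3}+\gamma^{1/2}).
$$
Thus \eqref{eq:main} gives the exact order of the worst case for $1\leq p\leq2$.
\item There is one compound Poisson process $X^*$ for which \eqref{eq:BP} fails if any of the exponents $1$, $1/2$, $1/3$ is increased, even with a constant depending on $X^*$.
\item There is one process $X^*$ with $\sigma^*=1$, and a sequence of processes $X$ with $\Theta_u=\Theta_\sigma=0$ and $0<\Theta_\nu\to0$, such that $\W_1(X,X^*)\geq c\,\Theta_\nu^{1/3}$.
\item For $p>2$ there are pairs with $\Theta_u=\Theta_\sigma=0$, $\Theta_\nu=1$, $\Theta_{\nu,p}\to\infty$ and $\W_p(X,X^*)\geq c\,\Theta_{\nu,p}^{1/p}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the bound $d_{\rm FM}(\delta_b,\delta_{-b})\leq2b$, $b>0$.

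a) Let $\widetilde N$ be a compensated standard Poisson process and $b:=(\gamma/2)^{1/3}$. The four pairs $(\alpha t,0)$, $(\sqrt\beta B,0)$, $(-b\widetilde N,b\widetilde N)$ and $(\sqrt\gamma\widetilde N,0)$ satisfy the constraints. Their terminal distances are positive universal multiples of $\alpha$, $\beta^{1/2}$, $\gamma^{1/3}$ and $\gamma^{1/2}$. Choose the largest.

b) Let $X^*:=\sum_{k\geq2}2^{-k}N^k$, where the $N^k$ are independent Poisson processes with intensities $k^{-2}$, and let $c_0:=\pp(X_1^*=0)>0$. As $X_1^*\geq0$, we have $d_{\rm W}(X_1,X_1^*)\geq\E\max(-X_1,0)$. For $X_t=X^*_t-\varepsilon t$ this is at least $c_0\varepsilon$, with $\theta_u=\varepsilon$. For $X=X^*+\varepsilon B$, with $B$ independent, it is at least $c_0\varepsilon/\sqrt{2\pi}$, with $\theta_\sigma=\varepsilon^2$. Finally let $X_t=X_t^*-2^{1-k}(N^k_t-k^{-2}t)$, which reverses the jumps of size $2^{-k}$. Then $\theta_u=\theta_\sigma=0$ and $\theta_\nu\leq2k^{-2}8^{-k}$. With probability $c_0k^{-2}$ the only jump on $[0,1]$ is one jump of $N^k$, and then $X_1\leq-2^{-k-1}$. So the distance is at least $c_0k^{-2}2^{-k-1}$, which is not $O(\theta_\nu^s)$ for any $s>1/3$.

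c) Let $X^*:=B+\sum_{k\geq1}2^{-k}\widetilde N^k$, with independent compensated standard Poisson processes, and obtain $X$ by changing the sign of the $k$-th term. Then $\Theta_\nu\leq2\cdot8^{-k}$. With probability $1-e^{-1}$ the process $X$ has a jump $-2^{-k}$, while $X^*$ has no negative jump. On this event $\sup_t|X_t-X_t^*|\geq2^{-k-1}$ in every coupling.

d) Take $X^*=0$ and $X_t=b(N_t-b^{-2}t)$, where $N$ has intensity $b^{-2}$ and $b\geq2$. Then $\Theta_\nu=1$ and $\Theta_{\nu,p}=b^{p-2}/p$, while $\E|X_1|^p\geq(3b/4)^p\,b^{-2}e^{-1/4}$.
\end{proof}

The Lipschitz condition cannot be replaced by a H\"older condition of any order $s<1$. For $u^*(t,x)=|x|^s$, $\sigma^*=g^*=0$ and $x_0=0$, equation \eqref{eq:X*} has the two solutions $0$ and $((1-s)t)^{1/(1-s)}$, and the right-hand side of \eqref{eq:main} vanishes for this pair.

\section{Application to jump-diffusion processes}\label{sec:appl}

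When $d=1$ and $X$ also solves an equation driven by a Poisson measure, Proposition~4.1 of \cite{BP} bounds the integrand of $\Theta_\nu$ in terms of the coefficients. That estimate can be inserted in \eqref{eq:main} to give bounds on path space. We now consider the case where the jump measures differ but have some moments in common. Write $\pi_t:=\nu_t-\nu^*(t,X_t,\cdot)$, let $|\pi_t|$ be its total variation measure, and set
$$
V_s:=\int_0^T\!\int|y|^s\,|\pi_t|(dy)\,dt .
$$

\begin{prop}[Moment matching]\label{prop:moments}
Assume $(L_p)$, let $m\geq3$, and suppose that $dt\otimes d\pp$-almost everywhere
$$
a_t-a^*(t,X_t)+\int yy^\top\pi_t(dy)=0,\qquad\int y^{\otimes j}\pi_t(dy)=0,\quad3\leq j<m .
$$
Then, for a constant $C$ depending only on $d,p,m,L,T$,
$$
\W_p(X,X^*)\leq C\,\big\|\Theta_u+V_m^{1/m}+\one_{\{p>m\}}V_p^{1/p}\big\|_p .
$$
\end{prop}

\begin{proof}
For $f\in\T_r$, let $\mathcal Rf$ be the difference between $f$ and its Taylor polynomial of degree $m-1$ at $0$. For $|y|\leq r$, Taylor's formula gives $|\mathcal Rf(y)|\leq Cr(|y|/r)^m$. For $|y|>r$, bounding each term separately gives $|\mathcal Rf(y)|\leq Cr(|y|/r)^{\max(p,m)}$. Thus
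\begin{equation}\label{eq:rem}
|\mathcal Rf(y)|\leq C\big(r^{1-m}|y|^m+\one_{\{p>m\}}r^{1-p}|y|^p\big).
\end{equation}
The hypotheses imply $\A_tf-\A^*_{t,X_t}f=\int\mathcal Rf\,d\pi_t$, and \eqref{eq:powers} applies.
\end{proof}

\subsubsection*{Examples}
{\em Gaussian substitution of small jumps.} In addition to $(L_p)$, suppose that for $|z|\leq1$ we have $|g^*(t,x,z)|\leq L(1+|x|)|z|$ and $\widehat\nu^*(t,dz)\leq|z|^{-\ell-\alpha}dz$, with $\alpha\in(0,2)$. Following \cite{AR}, we replace the jumps with $|z|\leq\varepsilon\leq1$ by a Brownian term. That is, let $X^\varepsilon$ be any process of the form \eqref{eq:X} with $u_t=u^*(t,X^\varepsilon_t)$,
$$
a_t=a^*(t,X^\varepsilon_t)+\int_{|z|\leq\varepsilon}g^*(g^*)^\top(t,X_t^\varepsilon,z)\,\widehat\nu^*(t,dz),
$$
and $\nu_t$ the image of $\one_{\{|z|>\varepsilon\}}\widehat\nu^*(t,dz)$ by $g^*(t,X^\varepsilon_{t^-},\cdot)$. Then $V_s^{1/s}\leq C\varepsilon^{1-\alpha/s}(1+\sup_t|X_t^\varepsilon|)$ for $s\geq3$. By \eqref{eq:Ku} and Gronwall's lemma, $\sup_t|X^\varepsilon_t|$ is bounded in $L^q$ uniformly in $\varepsilon$. Proposition~\ref{prop:moments} with $m=3$ gives
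$$
\W_p(X^\varepsilon,X^*)\leq C\varepsilon^{1-\alpha/3}.
$$
If $\widehat\nu^*(t,\cdot)$ is symmetric and $g^*$ is odd in $z$, we can take $m=4$ and obtain $C\varepsilon^{1-\alpha/4}$. For comparison, deleting the small jumps gives the bound $C\varepsilon^{1-\alpha/2}$ by synchronous coupling. Strong approximations of this kind are known for scalar equations \cite{Fo,BM} and for L\'evy-driven equations \cite{De}, where the extra structure can give better rates. The bounds above hold in any dimension, for a general dependence of $g^*$ on $(x,z)$, and without a nondegeneracy condition.

\medskip\noindent
{\em Martingales in discrete time.} Let $p\geq3$ and let $\xi_k\in L^p$ be $\R^d$-valued martingale differences, with $\E[\xi_k\mid\F_k]=0$. Write $\Sigma_k:=\E[\xi_k\xi_k^\top\mid\F_k]$ and $\gamma_{s,k}:=\E[|\xi_k|^s\mid\F_k]$. We apply Proposition~\ref{prop:coupling} with $m=3$ and $\eta_k=\Sigma_k^{1/2}w_k$, where $w_k$ is standard Gaussian, and where $H_k$ records $(\xi_j)_{j<k}$ and $(\Sigma_j,\gamma_{3,j},\gamma_{p,j})_{j\leq k}$. The conditional moments of $\eta_k$ of order $s\in\{3,p\}$ are at most $C(\tr\Sigma_k)^{s/2}\leq C\gamma_{s,k}$. By \eqref{eq:rem}, $D_k\leq C(r_k^{-2}\gamma_{3,k}+r_k^{1-p}\gamma_{p,k})$. We take $r_k:=\varepsilon+\sum_{s\in\{3,p\}}(\sum_{j\leq k}\gamma_{s,j})^{1/s}$, sum as in the proof of \eqref{eq:powers}, and choose $\varepsilon$ small. This gives a coupling such that
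$$
\Big\|\max_{k\leq n}\Big|\sum_{j<k}(\xi_j-\Sigma_j^{1/2}w_j)\Big|\Big\|_p\leq C\Big\|\Big(\sum_{k<n}\gamma_{3,k}\Big)^{1/3}\Big\|_p+C\Big(\sum_{k<n}\E|\xi_k|^p\Big)^{1/p}.
$$
Suppose that $\Sigma:=\sum_k\Sigma_k$ is deterministic. Then $\sum_k\Sigma_k^{1/2}w_k$ has law $\mathcal N(0,\Sigma)$, since the exponential martingale associated with its characteristic function is bounded. If $\|\xi_k\|_p=O(n^{-1/2})$, we obtain the rate $n^{-1/6}$ in $p$-Wasserstein distance. Fang, Koike and Su \cite{FKS} prove this rate for the terminal value using moments of order $3p$, with constants that are explicit in $p$ and $d$. In fixed dimension, moments of order $p\geq3$ therefore suffice.

\appendix
\section{Appendix}

The densities $\rho'$, $\rho''$, $\rho$ and the integer $N>2pm$ are those of the proof of Proposition~\ref{prop:coupling}.

\begin{lemma}[Transport after smoothing]\label{lem:transport}
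Let $P,Q$ be probability measures on $\R^d$ with finite $p$-th moments. Then
$$
\inf_\pi\int(|x-y|+|x-y|^p)\,\pi(dx,dy)\leq C\sup_{f\in\T_1}\Big|\int f\,d(P-Q)\Big|,
$$
where $\pi$ runs over the couplings of $\rho'*Q$ and $\rho'*P$, and $C$ depends only on $d,p,m$.
\end{lemma}

\begin{proof}
Let $\Phi(x):=|x|^{p-1}x$, and consider the complete metric $\varrho(x,y):=|x-y|+|\Phi(x)-\Phi(y)|$. We have
\begin{align*}
(\Phi(x)-\Phi(y))\cdot(x-y)&=\frac{|x|^{p-1}+|y|^{p-1}}2|x-y|^2+\frac{(|x|^{p-1}-|y|^{p-1})(|x|^2-|y|^2)}2\\
&\geq2^{-p}|x-y|^{p+1},
\end{align*}
hence $|x-y|+|x-y|^p\leq2^p\varrho(x,y)$. By Kantorovich-Rubinstein duality for $\varrho$, see \cite{Vi}, the infimum is at most $2^p\sup_g\int S^mg\,d(P-Q)$. Here $g$ runs over the functions that are $1$-Lipschitz for $\varrho$, and $Sg(y):=\int_{[0,1]^d}g(y+z)dz$.

Such a $g$ is locally Lipschitz, with $|\nabla g(y)|\leq1+p|y|^{p-1}$ almost everywhere. For continuous $g$, the derivative $\partial_iSg(y)$ is the average of $g(y+z+e_i)-g(y+z)$ over the face $\{z_i=0\}$ of the cube. So $S^mg\in\mathcal C^m$, and each of its derivatives of order $j\in\{1,\dots,m\}$ at $y$ is an average of $j$-fold unit differences of $g$ within $y+[0,m]^d$. It is therefore bounded by $C(1+|y|)^{p-1}$. Thus $(S^mg-S^mg(0))/C\in\T_1$.
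\end{proof}

\begin{lemma}[Resampling]\label{lem:spline}
There is a function $\Gamma$ with $\int\Gamma^{2p}\rho<\infty$ such that $\rho''(z-z')\leq\Gamma(z)\rho(z)$ for all $z\in(0,N)^d$ and $z'\in[0,m]^d$.
\end{lemma}

\begin{proof}
All the densities are products, so we may assume $d=1$. The density $\varphi_j$ of a sum of $j\geq2$ uniform variables is continuous, symmetric about $j/2$ and positive on $(0,j)$. It satisfies $\varphi_j(t)\leq t_+^{j-1}/(j-1)!$, with equality on $[0,1]$. With $\psi(z):=\min(z,N-z)$, it follows that $\rho=\varphi_N$ is comparable to $\psi^{N-1}$ on $(0,N)$. For $z'\in[0,m]$ we have
$$
\varphi_{N-m}(z-z')\leq\min(z-z',N-m-z+z')_+^{N-m-1}\leq\psi(z)^{N-m-1}.
$$
We can thus take $\Gamma=C\psi^{-m}$, and $\int_0^N\psi^{N-1-2pm}<\infty$ because $N>2pm$.
\end{proof}

\begin{lemma}[Generator estimates]\label{lem:generators}
For $f\in\mathcal C^3(\R^d)$, let $\|f\|_*:=\max_{1\leq j\leq3}\sup_y|\nabla^jf(y)|/(1+|y|)^{p-1}$. With $\A=\A[a,\nu]$ and $\lambda=\lambda[a,\nu]$, we have
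\begin{align}
\label{eq:A1}|\A f|&\leq C\lambda\|f\|_*,\\
\label{eq:A2}|\A(f(z+\cdot))-\A f|&\leq C\lambda\|f\|_*\,|z|(1+|z|)^{p-1},
\end{align}
and, under $(L_p)$,
\begin{equation}\label{eq:A3}
|\A^*_{t,x}f-\A^*_{t,x'}f|\leq CL\|f\|_*\,|x-x'|\big(1+\lambda^*(t,x)+\lambda^*(t,x')\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\|f\|_{**}$ be defined as $\|f\|_*$ with $j\leq2$ only, and let $F(y):=f(y)-f(0)-y\cdot\nabla f(0)$. Using the second derivative for $|y|\leq1$ and the first for $|y|>1$, we find
$$
|\nabla F(y)|\leq C\|f\|_{**}(|y|+|y|^{q-1}).
$$
Hence $|\A f|\leq C\lambda\|f\|_{**}$. This gives \eqref{eq:A1}, and also \eqref{eq:A2}, since $\|f(z+\cdot)-f\|_{**}\leq|z|(1+|z|)^{p-1}\|f\|_*$.

For \eqref{eq:A3}, write $g=g^*(t,x,z)$ and $g'=g^*(t,x',z)$. Then
$$
|F(g)-F(g')|\leq C\|f\|_*\,|g-g'|\sum_{j\in\{2,q\}}(|g|^{j-1}+|g'|^{j-1}).
$$
We integrate against $\widehat\nu^*(t,dz)$ and apply H\"older's inequality with exponents $j$ and $j/(j-1)$. The diffusion part follows from $|a^*(t,x)-a^*(t,x')|\leq L|x-x'|(|\sigma^*(t,x)|+|\sigma^*(t,x')|)$.
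\end{proof}

\begin{lemma}[Stability]\label{lem:stability}
Let $\delta=T/n$ and $e_k=A_k+\sum_{j<k}(\beta_j+Z_j)$, $0\leq k\leq n$, where $A_k$ and $\beta_k$ are $\G_k$-measurable and $Z_k$ is $\G_{k+1}$-measurable. Suppose that
$$
|\beta_k|\leq K\delta|e_k|,\qquad\E[Z_k\mid\G_k]=0,\qquad\E[|Z_k|^j\mid\G_k]\leq K\delta|e_k|^j,\quad j\in\{2,q\}.
$$
Then $\|\max_k|e_k|\|_p\leq C\|\max_k|A_k|\|_p$, where $C$ depends only on $d,p,K,T$.
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Let $e_k^*:=\max_{j\leq k}|e_j|$ and $\phi_k:=\E(e_k^*)^p$, which is finite by induction on $k$. By \eqref{eq:B3} and H\"older's inequality,
$$
\phi_k\leq C\,\E\max_j|A_j|^p+C\sum_{j<k}\delta\phi_j+C\,\E\Big(\sum_{j<k}\delta|e_j|^2\Big)^{p/2}.
$$
For any $\varepsilon>0$ we have
$$
\Big(\sum_{j<k}\delta|e_j|^2\Big)^{p/2}\leq(e_k^*)^{p/2}\Big(\sum_{j<k}\delta|e_j|\Big)^{p/2}\leq\varepsilon(e_k^*)^p+\frac{T^{p-1}}{4\varepsilon}\sum_{j<k}\delta(e^*_j)^p .
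$$
For small $\varepsilon$ the term $C\varepsilon\phi_k$ is absorbed on the left, and the discrete Gronwall lemma gives the result.
\end{proof}

\end{document}
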